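\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{length}}

\title[Equilibrium states for derived from Anosov maps]{Unique equilibrium states for derived from Anosov diffeomorphisms with simple center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a $C^1$ diffeomorphism of $\T^d$ joined to a hyperbolic automorphism by partially hyperbolic diffeomorphisms whose center splits into lines. We show that the Franks semiconjugacy $h$ preserves entropy and is almost everywhere injective for every Gibbs measure. Hence, for every H\"older $\p$, the potential $\p\circ h$ has a unique equilibrium state. This measure is hyperbolic, is exponentially mixing and equidistributes the periodic classes. On $\T^3$ no path is needed, which answers a question of Crisostomo and Tahzibi.

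Without the splitting of the center, uniqueness fails for a $C^\infty$ diffeomorphism all of whose classes have zero entropy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An equilibrium state of a continuous potential $\p$ for a homeomorphism $f$ is an invariant probability measure that maximizes $h_\mu(f)+\int\p\,d\mu$. For $\p=0$ it is a measure of maximal entropy. Bowen \cite{Bo74} proved that a transitive Anosov diffeomorphism has exactly one equilibrium state for each H\"older potential, and that it is a limit of weighted periodic measures.

Sambarino and V\'asquez \cite{SV} transferred this theorem, for $\p=0$, through a semiconjugacy (see also \cite{BFSV}). They need three hypotheses: the fibers have zero entropy (H1), periodic fibers contain periodic points of the same period (H2), and almost every fiber is a point (H3). Their criterion was designed for derived from Anosov diffeomorphisms. There they verify (H3) when the deformation is supported in a ball that is small compared with its effect on the derivative.

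Ures \cite{Ur} and Fisher, Potrie and Sambarino \cite{FPS} removed the smallness for $\p=0$ and one-dimensional center. For other potentials, Crisostomo and Tahzibi \cite{CT} showed on $\T^3$ that failure of (H3) leads to several equilibrium states. They excluded this when the oscillation of $\p$ is smaller than the center exponent of the linear part, and asked whether it can happen for some H\"older $\p$. Their alternative was extended to higher dimensional centers in \cite{ASV}. For centers that split into lines, the topological entropy is known to be that of the linear part under geometric assumptions \cite{CLPV}, and hyperbolicity of maximizing measures is studied in \cite{Al}. Localized deformations are treated under quantitative hypotheses in \cite{BF,CFT,PRV}. Exponential mixing of the maximizing measure on $\T^3$ is due to Yang and Yang \cite{YY}.

In this work we show that the three hypotheses hold automatically when the center splits into lines. This is so on the whole connected component of the linear map, in every dimension, and for every H\"older potential. We assume neither smallness, nor a bound on the oscillation, nor integrability of the center bundles.

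The reason for (H3) is the following. Consider the orbits along which the weakest unstable direction fails to expand. They are shadowed by the orbits of a few discs whose dimension is too small. The image of such a disc under the semiconjugacy misses a definite part of every Bowen ball, so its neighborhoods have exponentially small Gibbs measure.

It is natural to hope that, for smooth maps, (H1) alone gives uniqueness. We disprove this in Section~\ref{sec:example}.

\section{Statements}\label{sec:statements}

Let $A$ be a hyperbolic automorphism of $\T^d$, with splitting $\R^d=L^s\oplus L^u$ and $s=\dim L^s$. Let $g$ be a $C^1$ diffeomorphism homotopic to $A$. By Franks \cite{Fr} there is a continuous surjection $h$, homotopic to the identity, with $h\circ g=A\circ h$. The fibers of $h$ are called \emph{classes}, and a class is \emph{trivial} if it is a point. For $\p$ H\"older, $\mu_\p$ denotes the equilibrium state of $\p$ for $A$. The conditions of \cite{SV}, with a potential added, are:
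\begin{itemize}
\item[(H1)] $h_{top}(g,h^{-1}(y))=0$ for every $y$.
\item[(H2)] If $A^ny=y$, then $h^{-1}(y)$ contains a fixed point of $g^n$.
\item[(H3)] $h^{-1}(y)$ is trivial for $\mu_\p$-almost every $y$.
\end{itemize}

We say that $g$ has \emph{simple center} if it has a dominated splitting
$$T\T^d=E_0\oplus E_1\oplus\dots\oplus E_k\oplus E_{k+1}$$
in which $E_1,\dots,E_k$ are lines, $E_0$ is uniformly contracted and $E_{k+1}$ is uniformly expanded. The bundles $E_0$ and $E_{k+1}$ may be zero. A \emph{cut} is a splitting $E\oplus F$ with $E=E_0\oplus\dots\oplus E_i$ and $F=E_{i+1}\oplus\dots\oplus E_{k+1}$, where $0\le i\le k$.

Suppose that $A$ has a dominated splitting $L^-\oplus L^+$ with $\dim L^-=\dim E$, and let $\pi^\pm$ be the projections. The cut is \emph{straight} if there are $C^1$ maps $q:\R^d\to L^-$ and $p:\R^d\to L^+$ such that $q-\pi^-$ and $p-\pi^+$ are $\Z^d$-periodic, and $Dq|E$ and $Dp|F$ are invertible at every point.

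\begin{maintheorem}\label{teo:A}
Let $g$ be a $C^1$ diffeomorphism homotopic to $A$ with simple center. Assume one of the following:
\begin{itemize}
\item[(I)] $g$ is joined to $A$ by a $C^1$-continuous path of diffeomorphisms with simple center, the dimensions of the bundles being constant;
\item[(II)] more generally, $A$ has simple center with the same dimensions and every cut of $g$ is straight;
\item[(III)] $d=3$, $k=1$ and the three bundles are lines.
\end{itemize}
Then {\rm (H1)} and {\rm (H2)} hold, and for every H\"older $\p:\T^d\to\R$:
\begin{enumerate}
\item {\rm (H3)} holds. Moreover, there are $C,\alpha>0$ such that for all $r>0$
$$\mu_\p\{y:\ \diam h^{-1}(\overline B(y,r))>Cr^\alpha\}\le Cr^\alpha .$$
\item $\p\circ h$ has a unique equilibrium state $\nu_\p$. It is hyperbolic with stable index $s$, and $h$ is an isomorphism from $(g,\nu_\p)$ to $(A,\mu_\p)$. In particular $\nu_\p$ is Bernoulli.
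\item For any choice of points $x_y\in h^{-1}(y)$,
$$\nu_\p=\lim_{n\to\infty}\frac{\sum_{A^ny=y}e^{S_n\p(y)}\,\delta_{x_y}}{\sum_{A^ny=y}e^{S_n\p(y)}},\qquad S_n\p=\sum_{j=0}^{n-1}\p\circ A^j.$$
\item H\"older observables have exponential decay of correlations and satisfy the central limit theorem (possibly with zero variance) for $\nu_\p$.
\end{enumerate}
\end{maintheorem}

Taking $\p=0$, every such $g$ has a unique measure of maximal entropy. Case (III) answers the question of \cite{CT} in the negative. With more regularity we can also treat potentials that are not constant on classes.

\begin{maintheorem}\label{teo:B}
Let $g$ be as in Theorem~\ref{teo:A} and have H\"older derivative.
\begin{enumerate}
\item A H\"older potential $\psi:\T^d\to\R$ has at most one ergodic equilibrium state that is carried by the trivial classes and is hyperbolic with stable index $s$.
\item There is an open set $\mathcal U\subset C^0(\T^d)$, containing $\p\circ h$ for every H\"older $\p$, such that every H\"older $\psi\in\mathcal U$ has a unique equilibrium state.
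\end{enumerate}
\end{maintheorem}

Uniqueness cannot hold for all H\"older $\psi$ (Example 2). Nor can the splitting of the center be replaced by (H1):

\begin{maintheorem}\label{teo:C}
There is a $C^\infty$ diffeomorphism of $\T^4$, isotopic to a hyperbolic automorphism, that satisfies {\rm (H1)} and {\rm (H2)} and for which every class contains an arc. For every H\"older $\p$, the potential $\p\circ h$ has uncountably many ergodic equilibrium states. On $\T^6$ there is such an example that is joined to its linear part by partially hyperbolic diffeomorphisms with four-dimensional center.
\end{maintheorem}

\noindent{\bf Remark.} We do not know whether Theorem~\ref{teo:A} holds for $d\ge4$ when $g$ is merely homotopic to $A$ and has simple center. This is related to Question 1 of \cite{FPS}. We also leave open whether Theorem~\ref{teo:C} is possible with a center of dimension two or three.

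\section{Proof of Theorem~\ref{teo:A}}\label{sec:proofA}

We first treat cases (I) and (II). Case (III) is in Subsection~\ref{ss:three}.

Let $G,H:\R^d\to\R^d$ be lifts of $g,h$ with $HG=AH$. The map $H-\mathrm{id}$ is periodic. Periodic sets and functions on $\R^d$ are identified with sets and functions on $\T^d$. Let $\pi^s,\pi^u$ be the projections on $L^s,L^u$. Fix a norm with $|v|=\max(|\pi^sv|,|\pi^uv|)$ for which $A|L^s$ and $A^{-1}|L^u$ have norm at most $\theta<1$, and put $K=\sup|H-\mathrm{id}|$. For $m,n\ge0$ let
\begin{align*}
B_{m,n}(y,r)&=\{z:\ |A^j(z-y)|\le r\text{ for }-m\le j\le n\}\\
&=\{z:\ |A^{-m}\pi^s(z-y)|\le r,\ |A^n\pi^u(z-y)|\le r\}.
\end{align*}
Note that
\begin{equation}\label{eq:middle}
|A^j(z-y)|\le r\theta^{\min(j,n-j)}\qquad\text{for } z\in B_{0,n}(y,r),\ 0\le j\le n.
\end{equation}

By \cite{Go} there is a continuous Riemannian metric $\|\cdot\|$ in which the $E_i$ are orthogonal, and in which the domination, the contraction of $E_0$ and the expansion of $E_{k+1}$ hold in one step. Lengths refer to this metric. For a cut $E\oplus F$ put
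$$\chi_E=\log\|Dg|E\|,\qquad \chi_F=-\log\|(Dg|F)^{-1}\|,$$
$$\cC^E=\{\|v^F\|\le\tfrac12\|v^E\|\},\qquad \cC^F=\{\|v^E\|\le\tfrac12\|v^F\|\}.$$
Then $Dg(\cC^F)\subset\cC^F$, $Dg^{-1}(\cC^E)\subset\cC^E$ and $\cC^E\cap\cC^F=\{0\}$. Write $S_n\chi$ for Birkhoff sums along $g$. For a vector $v$ at $x$ we have
\begin{equation}\label{eq:cones}
\begin{aligned}
\|Dg^nv\|&\ge\tfrac12e^{S_n\chi_F(x)}\|v\|&&\text{if } v\in\cC^F,\\
\|Dg^nv\|&\le2e^{S_n\chi_E(x)}\|v\|&&\text{if } Dg^nv\in\cC^E.
\end{aligned}
\end{equation}
Statements about a zero bundle are to be ignored. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Straight cuts}

Suppose that $p-\pi^+$ is periodic and $Dp|F$ is invertible. Then $p_n=A^{-n}\circ p\circ G^n$ has the same two properties, and by domination
\begin{equation}\label{eq:iterate}
\ker Dp_n=DG^{-n}(\ker Dp)\longrightarrow E\quad\text{uniformly.}
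\end{equation}
The symmetric statement holds for $q$. The next argument adapts the one used for almost dynamical coherence in \cite{Po,FPS}.

\begin{lema}
{\rm (I)} implies {\rm (II)}.
\end{lema}
\begin{proof}
Let $g_t$ be the path, with $g_0=A$, and let $E^t\oplus F^t$ be a cut. It varies continuously with $t$. So there is $\delta>0$ such that $E^t$ is transverse to $F^{t'}$ everywhere whenever $|t-t'|<\delta$. If $p$ is suitable for $g_t$, then by \eqref{eq:iterate} some $p_n$ is suitable for $g_{t'}$. Starting with $p=\pi^+$ at $t=0$, we reach $t=1$ in finitely many steps. The same applies to $q$.
\end{proof}

By \eqref{eq:iterate} we may and do assume, for each cut, that $\ker Dp\subset\cC^E$ and $\ker Dq\subset\cC^F$.

\begin{lema}\label{le:path}
There is $C_0$ with the following property. For $m,n\ge0$, any $x,x'\in\R^d$ are joined by a path $\gamma^E$ followed by a path $\gamma^F$ such that:
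\begin{enumerate}
\item along both paths, $q\circ G^{-m}$ and $p\circ G^n$ stay in the segments joining their values at $x$ and $x'$;
\item $G^j\gamma^E$ is tangent to $\cC^E$ for $j\le n$, and $G^j\gamma^F$ is tangent to $\cC^F$ for $j\ge-m$;
\item $\len(G^{-m}\gamma^E)\le C_0|q(G^{-m}x)-q(G^{-m}x')|$ and\\ $\len(G^n\gamma^F)\le C_0|p(G^nx)-p(G^nx')|$.
\end{enumerate}
\end{lema}
\begin{proof}
Let $\Psi=(q\circ G^{-m},p\circ G^n):\R^d\to L^-\times L^+$. The kernels of the derivatives of its two components lie in $\cC^F$ and $\cC^E$, so $\Psi$ is a local diffeomorphism. It is at bounded distance from a linear isomorphism, hence proper, hence a diffeomorphism.

Join $\Psi(x)$ to $\Psi(x')$ by moving first the $L^-$ coordinate and then the $L^+$ coordinate along segments, and pull back by $\Psi$. This gives (1), and (2) follows from the invariance of the cones. By compactness, $\|v\|\le C_0|Dq\,v|$ on $\cC^E$ and $\|v\|\le C_0|Dp\,v|$ on $\cC^F$. This gives (3).
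\end{proof}

\subsection{Conditions (H1) and (H2)}

Condition (H2) is a classical fact of Nielsen theory, valid for every $g$ homotopic to $A$. Let $y\in\R^d$ satisfy $A^ny=y+w$ with $w\in\Z^d$. The map
$$x\mapsto(A^n-I)^{-1}\big(w-(G^n-A^n)x\big)$$
has bounded image, so it has a fixed point $x$. Then $G^nx=x+w$. Hence $A^nHx=Hx+w$, and so $Hx=y$.

By the relative variational principles \cite{LW,DS},
$$\sup_yh_{top}(g,h^{-1}(y))=\sup_\nu\big(h_\nu(g)-h_{h_*\nu}(A)\big),$$
where $\nu$ runs over the $g$-invariant probabilities. So (H1) is equivalent to the next lemma.

\begin{lema}\label{le:entropy}
$h_\nu(g)=h_{h_*\nu}(A)$ for every $g$-invariant probability $\nu$.
\end{lema}
\begin{proof}
We may assume that $\nu$ is ergodic, and only the inequality $\le$ needs proof. As the center bundles are lines, there is a cut with $\int\chi_E\,d\nu\le0\le\int\chi_F\,d\nu$. Fix $\eps>0$. Let $T_n$ be the set of points $x$ with
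$$S_j\chi_E(x)\le\eps n,\qquad S_{n-j}\chi_F(g^jx)\ge-\eps n\qquad(0\le j\le n).$$
By Birkhoff's theorem, $\nu(T_n)\to1$. Let $\delta>0$ be so small that $\chi_E$ and $\chi_F\circ g^{-1}$ vary by at most $\eps$ over distance $2\delta$. Put $\delta_n=\delta e^{-2\eps n}/(2C_0)$.

Suppose that $x\in T_n$, $|q(x)-q(x')|\le\delta_n$ and $|p(G^nx)-p(G^nx')|\le\delta_n$. We claim that $G^jx'$ is within $2\delta$ of $G^jx$ for $0\le j\le n$. Take the paths of Lemma~\ref{le:path} with $m=0$. If $\len(G^i\gamma^E)\le\delta$ for all $i<j$, then $S_j\chi_E\le2\eps n$ on $\gamma^E$, and \eqref{eq:cones} gives
$$\len(G^j\gamma^E)\le2e^{2\eps n}C_0\delta_n=\delta.$$
By induction this holds for all $0\le j\le n$. Next, if $\len(G^i\gamma^F)\le\delta$ for $j<i\le n$, then these curves are within $2\delta$ of $G^ix$. So $S_{n-j}\chi_F\ge-2\eps n$ on $G^j\gamma^F$, and \eqref{eq:cones} gives $\len(G^j\gamma^F)\le\delta$. Downward induction proves the claim.

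On $H^{-1}(B_{0,n}(y,1))$, the maps $q$ and $p\circ G^n$ take values in balls whose radii do not depend on $y$ or $n$. Divide these balls into pieces of diameter at most $\delta_n$. By the claim, $T_n\cap H^{-1}(B_{0,n}(y,1))$ is covered by $C(\delta)e^{2d\eps n}$ Bowen balls for $g$ of length $n$ and radius $2\delta$.

Katok's formula \cite{Ka} states that the entropy of an ergodic measure is the limit, as the radius tends to zero, of the growth rate of the least number of Bowen balls covering a set of measure $\eta$, for any fixed $\eta\in(0,1)$. Use it for $h_*\nu$ with $\eta=3/4$ and for $\nu$ with $\eta=1/2$. We get $h_\nu(g)\le h_{h_*\nu}(A)+2d\eps$, and $\eps$ is arbitrary.
\end{proof}

\subsection{The size of the classes}

Since $A$ has simple center with the same dimensions as $g$, there is a cut $E\oplus F$ with $\dim E=s$. We call it the \emph{main cut}. For it, $L^-=L^s$ and $L^+=L^u$. Given $R>0$, define the periodic functions
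\begin{align*}
a_n(y)&=\min\{S_n\chi_F(x):\ Hx\in B_{0,n}(y,R)\},\\
b_n(y)&=\min\{-S_n\chi_E(G^{-n}x):\ Hx\in B_{n,0}(y,R)\}.
\end{align*}

\begin{lema}\label{le:box}
There are $R$ and $C$ such that, for all $y$ and all $m,n\ge0$,
$$\diam H^{-1}(B_{m,n}(y,1))\le C\big(e^{-b_m(y)}+e^{-a_n(y)}\big).$$
\end{lema}
\begin{proof}
Join two points $x,x'$ of this set as in Lemma~\ref{le:path}. The functions $p\circ G^n-A^n\pi^uH$ and $q\circ G^{-m}-A^{-m}\pi^sH$ are bounded uniformly in $m$ and $n$. So by item (1), $H$ maps both paths into $B_{m,n}(y,R)$ for a uniform $R$. By item (3), $G^{-m}\gamma^E$ and $G^n\gamma^F$ have uniformly bounded length. Now apply \eqref{eq:cones}.
\end{proof}

\subsection{Condition (H3)}

Fix a H\"older $\p$, write $\mu=\mu_\p$, and let $\tilde\mu$ be the periodic lift of $\mu$ to $\R^d$. Let $P$ be the pressure of $\p$. For small $r$, the Gibbs property \cite{Bo74,Bo75} says that
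$$C_r^{-1}\le\frac{\tilde\mu(B_{0,n}(y,r))}{e^{S_n\p(y)-nP}}\le C_r\qquad\text{for all } y,n.$$
This extends to every $r>0$. Indeed, $B_{0,n}(y,r)$ is covered by a bounded number of such sets of small radius centered in it, and $S_n\p$ has bounded oscillation on it by \eqref{eq:middle}. Consequently, given $r,r'$ and $N$, there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:doubling}
\tilde\mu(B_{0,n+N}(w,r'))\ge\eta\,\tilde\mu(B_{0,n}(z,r))\qquad\text{whenever } w\in B_{0,n}(z,r).
\end{equation}

We call a cut $E'\oplus F'$ \emph{thin} if there are
\begin{itemize}
\item a $\Z^d$-invariant foliation $\cF$ of $\R^d$, with $C^1$ leaves tangent to a continuous distribution complementary to $E'$, and
\item an $A$-invariant splitting $L^-\oplus L^+$ with $L^-\cap L^u\ne\{0\}$,
\end{itemize}
such that, for all $n\ge0$ and all $x,x'$ in one leaf of $G^n\cF$,
\begin{equation}\label{eq:thin}
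|x-x'|\le C\big(1+|\pi^+(x-x')|\big).
\end{equation}

A straight cut with $\dim E'>s$ is thin. To see this, take for $\cF$ the level sets of $q$. Two points in one leaf of $G^n\cF$ have the same value of $q\circ G^{-n}$. Lemma~\ref{le:path}, with $(n,0)$ in place of $(m,n)$, then gives $|x-x'|\le C|p(x)-p(x')|$, which implies \eqref{eq:thin}. If $F'=0$, the leaves are points.

The next lemma is a version of the classical estimate for doubling measures near porous sets.

\begin{lema}\label{le:porous}
Let $\cF$ come from a thin cut and let $\rho>0$. There are $C,\kappa>0$ such that, for every compact subset $D$ of a leaf of $\cF$ with $\diam D\le1$, the sets
$$N_n(D)=\bigcup_{z\in H(D)}B_{0,n}(z,\rho)$$
satisfy $\tilde\mu(N_n(D))\le Ce^{-\kappa n}$ for all $n\ge0$.
\end{lema}
\begin{proof}
Write $Y=H(D)$ and $N_n=N_n(D)$. Since $A^jY=H(G^jD)$, \eqref{eq:thin} gives a constant $C_1$ with
\begin{equation}\label{eq:thinY}
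|A^j(z-z')|\le C_1\big(1+|\pi^+A^j(z-z')|\big)\qquad(z,z'\in Y,\ j\ge0).
\end{equation}
Choose $v\in L^-\cap L^u$ with $|v|=\rho/2$. Then choose $N$ with
$$|A^Nv|>2\rho+C_1(1+2\rho\|\pi^+\|).$$
For $z\in Y$ consider
$$O(z)=B_{0,n+N}(z+A^{-n}v,\rho/2)\subset B_{0,n}(z,\rho).$$
We claim that $O(z)$ is disjoint from $N_{n+N}$. Otherwise there is $z'\in Y$ such that $\xi=A^{n+N}(z-z')$ satisfies $|\xi+A^Nv|\le2\rho$. As $\pi^+A^Nv=0$, we get $|\pi^+\xi|\le2\rho\|\pi^+\|$. Then \eqref{eq:thinY} gives $|\xi|\le C_1(1+2\rho\|\pi^+\|)$, which contradicts the choice of $N$.

Take a maximal family of disjoint sets $B_{0,n}(z_i,\rho)$ with $z_i\in Y$. The sets $B_{0,n}(z_i,3\rho)$ cover $N_n$, and the sets $O(z_i)$ are disjoint subsets of $N_n\setminus N_{n+N}$. By \eqref{eq:doubling},
$$\tilde\mu(N_n\setminus N_{n+N})\ge\eta\sum_i\tilde\mu(B_{0,n}(z_i,3\rho))\ge\eta\,\tilde\mu(N_n),$$
with $\eta$ independent of $n$ and $D$. The sets $N_n$ decrease and $\tilde\mu(N_0)$ is uniformly bounded, so the lemma follows.
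\end{proof}

\begin{prop}\label{prop:ld}
Let $E'\oplus F'$ be a thin cut, let $\chi=\chi_{E'}$ and let $R>0$. There are $\eps,c,C>0$ such that, for all $n$,
$$\mu\{y:\ \text{there is $x$ with } Hx\in B_{0,n}(y,R)\text{ and } S_n\chi(x)\le\eps n\}\le Ce^{-cn}.$$
\end{prop}
\begin{proof}
Let $\kappa$ be given by Lemma~\ref{le:porous} for $\rho=R+2K+1$, and put $\eps=\kappa/(6d)$. Let $Z_\ell$ be the set of points $y$ for which there is $x$ with
\begin{equation}\label{eq:Z}
Hx\in B_{0,\ell}(y,R),\qquad S_j\chi(x)\le2\eps j\quad(0\le j\le\ell).
\end{equation}
We first show that $\mu(Z_\ell)\le Ce^{-\kappa\ell/2}$.

By the plaque family theorem \cite[Theorem 5.5]{HPS} there is a continuous, locally invariant family of $C^1$ discs $W(x)$ tangent to $E'(x)$ at $x$. Write $d_W$ for the distance inside these discs. There is $\delta>0$ such that, if $x'\in W(x)$ and $d_W(x,x')\le\delta$, then $|x-x'|\le1$, $Gx'\in W(Gx)$ and
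$$d_W(Gx,Gx')\le e^{\chi(x)+\eps}d_W(x,x').$$

Take a net in $[0,1]^d$ of mesh $c\delta e^{-3\eps\ell}$, with at most $Ce^{3d\eps\ell}$ points. Around each point of the net take a closed plaque of $\cF$ of a fixed small size. If $c$ is small, uniform transversality shows that, for every $x\in[0,1]^d$, the disc $W(x)$ meets one of these plaques $D$ at a point $x'$ with $d_W(x,x')\le\delta e^{-3\eps\ell}$.

Let $y\in Z_\ell$. After an integer translation, the point $x$ of \eqref{eq:Z} lies in $[0,1]^d$. By induction on $j$,
$$d_W(G^jx,G^jx')\le\delta e^{-3\eps\ell}e^{S_j\chi(x)+\eps j}\le\delta\qquad(0\le j\le\ell).$$
Therefore $y\in B_{0,\ell}(Hx',\rho)\subset N_\ell(D)$. Summing over the plaques gives
$$\mu(Z_\ell)\le Ce^{3d\eps\ell}e^{-\kappa\ell}=Ce^{-\kappa\ell/2}.$$

We finish with the argument of Pliss. Suppose that $Hx\in B_{0,n}(y,R)$ and $S_n\chi(x)\le\eps n$. Let $m\in[0,n]$ maximize $S_m\chi(x)-2\eps m$. Then $G^mx$ shows that $A^my\in Z_{n-m}$. The maximum is nonnegative, while the value at $n$ is at most $-\eps n$. Hence $n-m\ge\beta n$, where $\beta=\eps/(\sup|\chi|+2\eps)$. As $\mu$ is invariant, the measure to be estimated is at most $\sum_{\ell\ge\beta n}\mu(Z_\ell)$.
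\end{proof}

\subsection{End of the proof}\label{ss:end}

Let $E\oplus F$ be the main cut, and let $R$ be given by Lemma~\ref{le:box}. We claim that, for some $\eps,c,C>0$,
\begin{equation}\label{eq:tail}
\mu\{a_n\le\eps n\}+\mu\{b_n\le\eps n\}\le Ce^{-cn}\qquad(n\ge1).
\end{equation}
If $F=E_{k+1}$, then $\chi_F>0$ everywhere and the estimate for $a_n$ is trivial. Otherwise the first summand of $F$ is a line $E_i$. The cut with $E'=E\oplus E_i$ is then thin, and $\chi_{E'}=\log\|Dg|E_i\|=\chi_F$. So Proposition~\ref{prop:ld} applies. The estimate for $b_n$ is the same statement for $g^{-1}$, since $\mu$ is also the equilibrium state of $\p$ for $A^{-1}$.

\smallskip
\emph{Item (1).} Outside the exceptional sets in \eqref{eq:tail}, Lemma~\ref{le:box} gives
$$\diam H^{-1}(B_{n,n}(y,1))\le Ce^{-\eps n}.$$
For small $r$, the ball $\overline B(y,r)$ is contained in $B_{n,n}(y,1)$ for some $n\ge c\log(1/r)$. This proves the inequality in (1). Letting $r\to0$ gives (H3).

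\smallskip
\emph{Items (2) and (3).} Here we follow \cite{SV}. By (H3) there is exactly one Borel probability $\nu_\p$ with $h_*\nu_\p=\mu$. It is invariant, and $h$ is an isomorphism for it. By Lemma~\ref{le:entropy}, every invariant $\nu$ satisfies
$$h_\nu(g)+\int\p\circ h\,d\nu=h_{h_*\nu}(A)+\int\p\,d(h_*\nu).$$
So $\nu_\p$ is the only equilibrium state of $\p\circ h$. It is Bernoulli because $\mu$ is \cite{Bo75}. By \eqref{eq:tail} and the Borel--Cantelli lemma,
\begin{equation}\label{eq:hyp}
\int\chi_E\,d\nu_\p<0<\int\chi_F\,d\nu_\p ,
\end{equation}
so $\nu_\p$ is hyperbolic with stable index $s$. The projections of the measures in (3) converge to $\mu$ by \cite{Bo74}. Hence each of their accumulation points equals $\nu_\p$.

\smallskip
\emph{Item (4).} Let $\mathcal P$ be a Markov partition for $A$ and let $\mathcal P_n=\bigvee_{|j|\le n}A^j\mathcal P$. The atoms of $\mathcal P_n$ have diameter at most $C\theta^n$. For $\psi$ H\"older, the function $\hat\psi=\psi\circ h^{-1}$ is defined $\mu$-almost everywhere. By (1), its oscillation on an atom is exponentially small, except for a union of atoms of exponentially small measure. Thus, for some $\tau<1$,
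\begin{equation}\label{eq:approx}
\|\hat\psi-\mathbb E_\mu(\hat\psi\mid\mathcal P_n)\|_{L^2(\mu)}\le C\tau^n .
\end{equation}
After increasing $\tau$, cylinders $U,V$ whose time intervals are $\ell$ apart satisfy \cite[Chapter 1]{Bo75}
\begin{equation}\label{eq:mix}
|\mu(U\cap V)-\mu(U)\mu(V)|\le C\tau^\ell\mu(U)\mu(V).
\end{equation}
To estimate a correlation at time $n$, replace both observables by their conditional expectations on $\mathcal P_{\lfloor n/3\rfloor}$. Then \eqref{eq:approx} and \eqref{eq:mix} give exponential decay. The same two inequalities imply the hypotheses of the central limit theorem for functions of mixing processes \cite[Theorem 21.1]{Bi}.

\subsection{Dimension three}\label{ss:three}

Assume (III). We use the following facts from \cite{Po,HP}; see also \cite{Ur} for absolutely partially hyperbolic maps. All leaves are lifted to $\R^3$.
\begin{itemize}
\item[(a)] $A$ has three real eigenvalues of distinct moduli. Let $L_1,L_2,L_3$ be the eigenlines in increasing order of modulus, with projections $\pi_1,\pi_2,\pi_3$. There are invariant center-stable and center-unstable foliations, whose leaves are at uniformly bounded distance from translates of $L_1\oplus L_2$ and $L_2\oplus L_3$.
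\item[(b)] Every stable leaf meets every center-unstable leaf. Inside a center-unstable leaf, every unstable leaf meets every center leaf.
\item[(c)] An arc from $x$ to $x'$ in a stable, center or unstable leaf has length at most $C(1+|\pi_i(x-x')|)$, with $i=1,2,3$ respectively.
\item[(d)] Every class is a center arc of uniformly bounded length. In particular {\rm (H1)} holds.
\end{itemize}
Replacing $g$ by $g^{-1}$ if necessary, assume that $L^u=L_2\oplus L_3$. The main cut is $E=E_0$, $F=E_1\oplus E_2$. By (c), the cut $(E_0\oplus E_1)\oplus E_2$ is thin, with $\cF$ the unstable foliation and $L^+=L_3$. So \eqref{eq:tail} holds, and it only remains to prove Lemma~\ref{le:box}.

Let $Hx,Hx'\in B_{m,n}(y,1)$. By (b), we can go from $x$ to a point $z$ by a stable arc $\gamma^E$, then to a point $z'$ by an unstable arc, and then to $x'$ by a center arc. Let $\gamma^F$ be the union of the last two arcs. By (a) and the invariance of the foliations, $H(\gamma^E)\subset Hx+L^s$ and $H(\gamma^F)\subset Hx'+L^u$. In particular $Hz\in B_{m,n}(y,1)$.

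Hence $|G^{-m}x-G^{-m}z|$ and $|G^nz-G^nx'|$ are uniformly bounded. By (a), so is $|\pi_3(G^nz'-G^nx')|$. Apply (c) to the stable arc at time $-m$, to the unstable arc at time $n$, and then to the center arc at time $n$. This shows that $G^{-m}\gamma^E$ and $G^n\gamma^F$ have uniformly bounded length. It follows that $H$ maps both paths into $B_{m,n}(y,R)$ for a uniform $R$, and \eqref{eq:cones} gives Lemma~\ref{le:box}. Subsection~\ref{ss:end} now applies without change, and Theorem~\ref{teo:A} is proved.

\section{Proof of Theorem~\ref{teo:B}}\label{sec:proofB}

Two ergodic hyperbolic measures are \emph{homoclinically related} if, for points in sets of positive measure, the Pesin unstable manifolds of each one meet the Pesin stable manifolds of the other transversally. For a diffeomorphism with H\"older derivative, two homoclinically related ergodic equilibrium states of a H\"older potential coincide. This is \cite[Corollary 3.3 and Section 1.6]{BCS}, and it is stated in any dimension in \cite[Proposition 2.9]{LSYY}. It was applied to partially hyperbolic maps in \cite{LSYY,MP}.

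Let $E\oplus F$ be the main cut. Call an ergodic $A$-invariant probability $\mu$ \emph{regular} if every $g$-invariant lift $\nu$ of $\mu$ satisfies $\int\chi_E\,d\nu<0<\int\chi_F\,d\nu$.

\begin{lema}\label{le:regular}
A regular measure has only one lift. The lifts of any two regular measures are homoclinically related.
\end{lema}
\begin{proof}
Let $\mu$ be regular. Its lifts form a compact set, so there is $\lambda>0$ such that $\int\chi_F\,d\nu>\lambda$ and $\int\chi_E\,d\nu<-\lambda$ for all of them. Let $y$ be generic for $\mu$ in both time directions. We claim that, for large $n$,
\begin{equation}\label{eq:four}
a_n(y),\ \ a_n(A^{-n}y),\ \ b_n(y),\ \ b_n(A^ny)\ \ge\ \lambda n .
\end{equation}
Indeed, take the empirical measures of the orbit segments of $g$ that realize these minima. By \eqref{eq:middle}, their accumulation points project to $\mu$. So they are invariant lifts of $\mu$, and the claim follows.

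By Lemma~\ref{le:box}, $H^{-1}(y)$ is a single point $x$. Hence $\mu$ has only one lift. Now let $Hx'\in y+L^u$. After iterating backwards we may assume that $|Hx'-y|\le1$. Then $HG^{-n}x'\in B_{m,n}(A^{-n}y,1)$ for all $m,n\ge0$. Let $m\to\infty$ in Lemma~\ref{le:box}, using that $A^{-n}y$ is generic too. By \eqref{eq:four} we get $|G^{-n}x-G^{-n}x'|\le Ce^{-\lambda n}$ for large $n$. This and the symmetric argument show that, almost everywhere, the Pesin manifolds satisfy
$$W^u(x)\supset H^{-1}(y+L^u),\qquad W^s(x)\supset H^{-1}(y+L^s).$$

Let $x_1,x_2$ be typical for the lifts of two regular measures. The planes $Hx_1+L^u$ and $Hx_2+L^s$ meet, and $H$ is onto. So $W^u(x_1)$ meets $W^s(x_2)$. Every compact piece of $W^u(x_1)$ is contained in a forward iterate of a small local unstable manifold, so it is tangent to $\cC^F$. Likewise $W^s(x_2)$ is tangent to $\cC^E$. The intersection is therefore transverse.
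\end{proof}

A measure as in item (1) of Theorem~\ref{teo:B} is the only lift of its projection, so this projection is regular. Thus (1) follows from Lemma~\ref{le:regular}.

We turn to (2). By (H1), the entropy map of $g$ is upper semicontinuous, so every continuous potential has an equilibrium state. Fix a H\"older $\p$. It suffices to show that, if $\psi$ is uniformly close to $\p\circ h$, then all its ergodic equilibrium states have regular projections.

Otherwise there are $\psi_n\to\p\circ h$, ergodic equilibrium states $\nu_n$ of $\psi_n$, and invariant measures $\nu_n'$ with $h_*\nu_n'=h_*\nu_n$, such that $\int\chi_E\,d\nu'_n\ge0$ or $\int\chi_F\,d\nu'_n\le0$. Upper semicontinuity and Theorem~\ref{teo:A} give $\nu_n\to\nu_\p$. Hence $h_*\nu_n'\to\mu_\p$, and (H3) gives $\nu_n'\to\nu_\p$. This contradicts \eqref{eq:hyp} and completes the proof.

\section{Examples}\label{sec:example}

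\subsection*{Example 1: Ma\~n\'e's examples and the mixed ones}
Suppose that, for each cut, $E$ is transverse to $L^+$ and $F$ is transverse to $L^-$. Then (II) holds with $q=\pi^-$ and $p=\pi^+$. This covers Examples 2 and 3 of \cite{SV}. The relations imposed there between the size of the deformation and the center derivatives are therefore unnecessary, and so is the integrability assumed in Example 3. Their example obtained by a Hopf bifurcation does not have simple center and is not covered.

\subsection*{Example 2: A potential with two equilibrium states}
Smale's derived from Anosov map of $\T^2$ can be chosen to be as in Example 1, with $E_0=0$. Its nonwandering set consists of a source and an attractor. Let $\psi$ be smooth, equal to $h_{top}(A)$ at the source and to $0$ on the attractor. Then the Dirac measure at the source and the measure of maximal entropy are both equilibrium states of $\psi$.

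\subsection*{Example 3: Proof of Theorem~\ref{teo:C}}
We take a horseshoe that codes the linear map, and thicken each of its points into an arc.

\smallskip
\emph{A surface map.} Let $T=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $I=[-1,1]$. Decompose $\T^2$ into a disc $M_0$, two bands along the generators $a,b$ of the fundamental group, and a second disc $D$. Let $\mathcal R$ be the union of the bands and $M_1=M_0\cup\mathcal R$. Each band has coordinates $(u,v)\in I^2$, with $u$ increasing along the generator and the ends $u=\pm1$ attached to $M_0$.

The automorphism $a\mapsto aab$, $b\mapsto ab$ is a product of two Dehn twists. It is realized by a $C^\infty$ fitted diffeomorphism $f_1$ in the sense of \cite{SS}, isotopic to $T$, with these properties:
\begin{itemize}
\item $f_1(M_i)\subset\operatorname{int}M_i$ for $i=0,1$, and $f_1|M_0$ and $f_1^{-1}|D$ are contractions;
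\item the images of the two bands run through the bands according to the words $aab$ and $ab$;
\item $\mathcal R\cap f_1^{-1}(\mathcal R)$ consists of five disjoint strips $U\times I$ with $U\subset(-1,1)$. On each, $f_1(u,v)=(\alpha_U(u),\beta_U(v))$, where $\alpha_U:U\to I$ is an increasing affine bijection and $\beta_U:I\to(-\frac12,\frac12)$ is affine.
\end{itemize}
The maximal invariant set $\Lambda_1$ in $\mathcal R$ is the edge shift of the matrix $T$. Every invariant measure is carried by $\Lambda_1$ together with the sink and the source.

Let $h_1$ be the semiconjugacy from $f_1$ to $T$. We claim that $h_1|\Lambda_1$ is bounded-to-one and onto. In $\R^2$ the bands are indexed by the edges of the square grid. The words above are positive, so each iterate of a band follows a monotone staircase and crosses each band at most once. Hence the itinerary of a point between times $-n$ and $n$ is determined by the lifted bands that it visits at these two times. For the points of one fiber, the number of such pairs of bands is bounded independently of $n$ and of the fiber. So the fibers in $\Lambda_1$ have bounded cardinality. It follows that $h_1(\Lambda_1)$ is a compact invariant set of entropy $h_{top}(f_1|\Lambda_1)=h_{top}(T)$. It therefore carries Haar measure, and equals $\T^2$.

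\smallskip
\emph{The deformation.} Put $A=T\times T$, $f=f_1\times f_1$, $h_0=h_1\times h_1$ and $\Sigma=\Lambda_1\times\Lambda_1$. The set $Q=\mathcal R\times\mathcal R$ consists of four boxes with coordinates $(u,v)\in I^2\times I^2$. In each box, $Q\cap f^{-1}(Q)$ is a union of sets $V\times I^2$, where the $V$ are disjoint rectangles. On these sets $f(u,v)=(\alpha_V(u),\beta_V(v))$.

Choose disjoint closed intervals $X_V\subset(-1,1)$ and increasing affine bijections $\ell_V:X_V\to I$. Let $J=[-\frac34,\frac34]$. Choose an increasing $C^\infty$ diffeomorphism $\zeta:J\to I$ with $\zeta(t)=t$ for $|t|\le\frac12$ and $|\zeta(t)|>|t|$ otherwise. The maps
$$\alpha_V^{-1}\circ(\ell_V\times\zeta):\ X_V\times J\to V$$
preserve orientation. In each box, their domains are disjoint and their images are disjoint, and all lie in the open square. By the disc theorem they are restrictions of the time-one map of a compactly supported isotopy $\Theta^t$ of the open square, with $\Theta^0=\mathrm{id}$.

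Let $\sigma:I^2\to[0,1]$ be smooth, zero near the boundary, and equal to $1$ on $[-\frac12,\frac12]^2$. Define $\Theta(u,v)=(\Theta^{\sigma(v)}(u),v)$ on each box and $\Theta=\mathrm{id}$ outside $Q$. The example is
$$g=f\circ\Theta .$$
It is $C^\infty$ and isotopic to $A$, so it satisfies (H2).

\smallskip
\emph{The invariant set in $Q$.} Points of $Q\cap g(Q)$ have $v\in(-\frac12,\frac12)^2$. Such a point has its image in $Q$ exactly when $u$ lies in some $X_V\times J$, and then
$$g(u_1,u_2,v)=(\ell_V(u_1),\zeta(u_2),\beta_V(v)).$$
Orbits of $\zeta$ with $|u_2|>\frac12$ leave $J$. So the maximal invariant set of $g$ in $Q$ is a copy of $\Sigma\times[-\frac12,\frac12]$, on which $g$ acts as $f|\Sigma\times\mathrm{id}$.

The natural lift of $\Theta$ preserves each lifted box. Thus the lifted $g$-orbit of $(\omega,t)$ and the lifted $f$-orbit of $\omega$ visit the same boxes. They stay at bounded distance, and so
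\begin{equation}\label{eq:fibers}
h(\omega,t)=h_0(\omega).
\end{equation}
As $h_0(\Sigma)=\T^4$, every class contains an arc.

\smallskip
\emph{Condition {\rm (H1)}.} Let $\nu$ be ergodic for $g$. Suppose first that $\nu(\operatorname{int}Q)=0$. Then $g=f$ along almost every orbit, and $h=h_0$ almost everywhere. So $\nu$ is $f$-invariant and is carried by a compact invariant set on which $h_0$ is bounded-to-one.

Suppose now that $\nu(\operatorname{int}Q)>0$. The sets $M_1\times M_1$ and $(M_0\times M_1)\cup(M_1\times M_0)$ are forward invariant under $g$. Their difference lies between $\operatorname{int}Q$ and $Q$, so ergodicity gives $\nu(Q)=1$. Hence $\nu$ is carried by some $\Sigma\times\{t\}$, where $h$ is bounded-to-one by \eqref{eq:fibers}.

In both cases $h_\nu(g)=h_{h_*\nu}(A)$, and (H1) follows.

\smallskip
\emph{Equilibrium states.} By (H1), every invariant lift of $\mu_\p$ is an equilibrium state of $\p\circ h$. Each of the disjoint compact invariant sets $\Sigma\times\{t\}$ is mapped onto $\T^4$, so each carries an ergodic lift of $\mu_\p$. This proves the assertions on $\T^4$.

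Finally, let $g_t$ be an isotopy from $A$ to $g$. For $N$ large, all the maps $g_t\times T^N$ are partially hyperbolic on $\T^6$, with center tangent to the factor $\T^4$. The classes of $g\times T^N$ are copies of those of $g$, so (H1) and (H2) hold. Each set $\Sigma\times\{t\}\times\T^2$ is mapped onto $\T^6$ and carries an ergodic lift of every $\mu_\p$. This completes the proof of Theorem~\ref{teo:C}.

\end{document}
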